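\documentclass[11pt, oneside]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{claim}[thm]{Claim}

\title{A Short Proof of the Kelly--Liu Bound on Feedback Vertex Sets of Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A set of vertices that meets every cycle of a graph is called a feedback vertex set.
Kelly and Liu showed that every connected planar graph of girth at least five with $n$ vertices and $m$ edges has such a set of size at most $\frac{2m-n+2}{7}$.
We give a short, self-contained proof, which uses Euler's formula and one exchange argument for spanning trees.
The proof works for every girth $g \geq 3$ and gives the tight bound $\frac{2m-n+2}{g+2}$.
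This also implies the bound $\frac{m}{g}$, which was conjectured by Dross, Montassier and Pinlou and recently proved by Chen, Li and Wang.
\end{abstract}

\section{Introduction}

All graphs considered here are finite and simple.
A set $S$ of vertices of a graph $G$ is a {\em feedback vertex set} if $G-S$ has no cycle, and $\phi(G)$ denotes the least size of such a set.
Computing $\phi(G)$ is NP-hard \cite{K72}, and much work has gone into bounding it for planar graphs.
Borodin's theorem on acyclic colorings \cite{B79} gives $\phi(G) \leq \frac{3n}{5}$ for planar graphs on $n$ vertices.
Albertson and Berman \cite{AB79} conjectured the bound $\frac{n}{2}$, but counterexamples were found in 2026 (see \cite{J26, M26}).

Better bounds hold when short cycles are forbidden.
A graph has {\em girth at least $g$} if it has no cycle of length less than $g$.
Two conjectures have guided the work on this case.
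The first is due to Kowalik, Lu\v{z}ar and \v{S}krekovski, and the second to Dross, Montassier and Pinlou.

\begin{conj}[\cite{KLS10}] \label{vertex conj}
Every planar graph $G$ with $n$ vertices and girth at least five satisfies $\phi(G) \leq \frac{3n}{10}$.
\end{conj}

\begin{conj}[\cite{DMP16}] \label{edge conj}
Every planar graph $G$ with $m$ edges and girth at least $g$ satisfies $\phi(G) \leq \frac{m}{g}$.
\end{conj}

Kelly and Liu settled Conjecture \ref{vertex conj} for graphs of maximum degree at most three, and Conjecture \ref{edge conj} for $g=5$, by proving the following.

\begin{thm}[\cite{KL17}] \label{KL thm}
Every connected planar graph $G$ with $n$ vertices, $m$ edges and girth at least five satisfies $\phi(G) \leq \frac{2m-n+2}{7}$.
\end{thm}

Their proof passes to graphs of maximum degree at most three that need not be planar.
It tracks error terms for recursively defined families of exceptional graphs, eliminates a long sequence of configurations, and ends with a characterization of the dodecahedron from \cite{KL18}.

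Chen, Li and Wang \cite{CLW26} recently proved Conjecture \ref{edge conj} for all $g$.
They apply Frank's min-max theorem on ear decompositions \cite{F93} and the Edmonds--Johnson theorem on $T$-joins \cite{EJ73} to the dual graph.
Theorem \ref{KL thm} is sharper than the bound $\frac{m}{5}$: for a connected plane graph of girth at least five that has a cycle, $\frac{2m-n+2}{7}<\frac{m}{5}$ unless all faces are pentagons.

We give a short proof of Theorem \ref{KL thm} that needs none of these results.
The number five plays no role in it, so we state the result for every girth.

\begin{thm} \label{main thm}
Let $g \geq 3$ be an integer.
Every connected planar graph $G$ with $n$ vertices, $m$ edges and girth at least $g$ satisfies $\phi(G) \leq \frac{2m-n+2}{g+2}$.
\end{thm}

Theorem \ref{KL thm} is the case $g=5$; to our knowledge, the other cases are new.
Equality holds for the cycle of length $g$, and for $K_4$, the cube and the dodecahedron when $g=3,4$ and $5$, respectively.

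If a connected planar graph of girth at least $g$ has a cycle, then Euler's formula gives $m-n+2 \leq \frac{2m}{g}$, and hence $\frac{2m-n+2}{g+2} \leq \frac{m}{g} \leq \frac{n-2}{g-2}$.
Applying Theorem \ref{main thm} to each component that has a cycle, we obtain another proof of Conjecture \ref{edge conj}.

\begin{cor}[\cite{CLW26}] \label{cor}
Let $g \geq 3$ be an integer.
Every planar graph $G$ with $n \geq 2$ vertices, $m$ edges and girth at least $g$ satisfies $\phi(G) \leq \frac{m}{g}$ and $\phi(G) \leq \frac{n-2}{g-2}$.
\end{cor}

Our strategy is to replace $\phi$ by a larger parameter that is better suited to induction.
Let $G$ be a connected graph with $n$ vertices and $m$ edges.
A {\em frame} of $G$ is a pair $(T,M)$, where $T$ is the edge set of a spanning tree of $G$, and $M$ is a set of disjoint pairs of adjacent edges, all taken from $E(G) \setminus T$.
An edge is {\em free} in $(T,M)$ if it belongs neither to $T$ nor to a pair in $M$.
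If there are $s$ free edges, then the {\em cost} of the frame is $\lvert M \rvert+s$.
Let $\psi(G)$ be the least cost of a frame of $G$, and call the frames of this cost {\em optimal}.

Given a frame, choose the common end of each pair in $M$ and one end of each free edge.
The chosen vertices cover all edges outside $T$, so deleting them leaves a forest.
Thus
\begin{equation} \label{phi psi}
\phi(G) \leq \psi(G).
\end{equation}
Moreover, $2\lvert M \rvert+s=m-n+1$, so the cost of the frame is
\begin{equation} \label{cost}
\lvert M \rvert+s = m-n+1-\lvert M \rvert = \frac{m-n+1+s}{2}.
\end{equation}
Hence a frame is optimal exactly when it has the largest possible number of pairs, and all optimal frames have the same number of free edges.

We call a connected graph {\em critical} if each of its edges is free in some optimal frame.
The only fact we need about these graphs is the following, which does not involve planarity or girth.

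\begin{thm} \label{critical thm}
An optimal frame of a critical graph has at most one free edge.
\end{thm}

Frames come from the theory of maximum genus.
Khomenko, Ostroverkhy and Kuzmenko \cite{KOK73} and Xuong \cite{X79} showed that the number of pairs in an optimal frame is the maximum genus of the graph.
Its connection with feedback vertex sets of cubic graphs is due to Speckenmeyer \cite{S88} and Huang and Liu \cite{HL97} (see \cite{NSS23}), and the argument for \eqref{phi psi} is also used by Chen, Li and Wang \cite{CLW26}.
Theorem \ref{critical thm} can be deduced from Nebesk\'y's min-max formula for the maximum genus \cite{N81}, so we claim no novelty for its statement.
We prove it directly, by adapting the standard proof of Gallai's lemma on matchings \cite{G63} (see \cite[Chapter 24]{S03}); exchanges of a similar kind occur in Lov\'asz's work on matroid matching \cite{L80}.
Our contribution is to observe that, once $\phi$ is replaced by $\psi$, a minimum counterexample is critical and can be ruled out by counting its faces.

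Section \ref{sec:reduction} derives Theorem \ref{main thm} from Theorem \ref{critical thm}, and Section \ref{sec:critical} proves Theorem \ref{critical thm}.

We end the introduction with some terminology.
Two distinct edges are {\em adjacent} if they share an end, and the {\em distance} between two edges is their distance in the line graph.
A {\em cut-edge} of a connected graph is an edge whose deletion disconnects it.
We identify a spanning tree with its edge set.
For a set $A$ and an element $a$, we write $A+a$ for $A \cup \{a\}$ and $A-a$ for $A \setminus \{a\}$.

\section{Reducing Theorem \ref{main thm} to critical graphs} \label{sec:reduction}

\noindent{\bf Proof of Theorem \ref{main thm} assuming Theorem \ref{critical thm}.}
Fix $g \geq 3$.
By \eqref{phi psi}, it is enough to show that every connected planar graph $G$ with $n$ vertices, $m$ edges and girth at least $g$ satisfies
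\begin{equation} \label{goal}
\psi(G) \leq \frac{2m-n+2}{g+2}.
\end{equation}
Suppose not, and let $G$ be a counterexample to \eqref{goal} with as few edges as possible.
Since $\psi(K_1)=0$, we have $m \geq 1$.

The first step is the same as in \cite{KL17}.

\begin{claim} \label{no cut-edge}
$G$ has no cut-edge.
\end{claim}

\begin{proof}
Suppose that $G-e$ has two components $G_1$ and $G_2$, and let $(T_i,M_i)$ be an optimal frame of $G_i$ for $i=1,2$.
Then $((T_1 \cup T_2)+e, M_1 \cup M_2)$ is a frame of $G$ of cost $\psi(G_1)+\psi(G_2)$.
Both $G_1$ and $G_2$ satisfy \eqref{goal}, and together they have $n$ vertices and $m-1$ edges.
So $\psi(G) \leq \frac{2(m-1)-n+4}{g+2}=\frac{2m-n+2}{g+2}$, a contradiction.
\end{proof}

\begin{claim} \label{is critical}
$G$ is critical.
\end{claim}

\begin{proof}
Let $e$ be an edge of $G$.
By Claim \ref{no cut-edge}, $G-e$ is connected, so it satisfies \eqref{goal}.
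Thus $\psi(G-e) \leq \frac{2m-n}{g+2}<\psi(G)$, and since $\psi$ takes integer values, $\psi(G-e)+1 \leq \psi(G)$.
An optimal frame of $G-e$ is also a frame of $G$, in which $e$ is free.
As a frame of $G$ it has cost $\psi(G-e)+1$, so it is optimal.
\end{proof}

Embed $G$ in the plane.
By Euler's formula it has $f=m-n+2$ faces.
Claim \ref{is critical}, Theorem \ref{critical thm} and \eqref{cost} give $\psi(G) \leq \frac{f}{2}$.
Since $G$ has an edge but no cut-edge, it is not a tree.
So the boundary of every face contains a cycle, and therefore $gf \leq 2m$.
It follows that
$$(g+2)\psi(G) \leq \frac{gf}{2}+f \leq m+f = 2m-n+2,$$
contrary to the choice of $G$.
\qed

\section{Proof of Theorem \ref{critical thm}} \label{sec:critical}

Let $G$ be a critical graph, and suppose that its optimal frames have at least two free edges.
Choose an optimal frame $(T,M)$ and two distinct edges $e_1,e_2$ free in it so that the distance $d$ between $e_1$ and $e_2$ is as small as possible over all such choices.
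This distance is finite because $G$ is connected.
If $d=1$, then we could add the pair $\{e_1,e_2\}$ to $M$, contrary to optimality.
So $d \geq 2$, and there is an edge $e \notin \{e_1,e_2\}$ at distance less than $d$ from both $e_1$ and $e_2$.

Since $G$ is critical, $e$ is free in some optimal frame.
Among the optimal frames in which $e$ is free, choose $(T',M')$ to maximize
$$\lvert T \cap T' \rvert+\lvert M \cap M' \rvert.$$
We will contradict this choice by moving $(T',M')$ closer to $(T,M)$.

\begin{claim} \label{find x}
Some edge $x \neq e$ is free in $(T',M')$ but not in $(T,M)$.
\end{claim}

\begin{proof}
Since $e$ is free in $(T',M')$, the minimality of $d$ shows that neither $e_1$ nor $e_2$ is.
The two frames have equally many free edges.
Hence at least two edges are free in $(T',M')$ but not in $(T,M)$, and one of them differs from $e$.
\end{proof}

Fix such an edge $x$.

\begin{claim} \label{x not in T}
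$x \notin T$.
\end{claim}

\begin{proof}
Suppose that $x \in T$.
The unique cycle in $T'+x$ contains an edge $w \notin T$.
Then $(T'+x-w,M')$ is an optimal frame in which $e$ is free, and its tree shares one more edge with $T$ than $T'$ does.
This contradicts the choice of $(T',M')$.
\end{proof}

By Claims \ref{find x} and \ref{x not in T}, there is an edge $y$ with $\{x,y\} \in M$.
In particular, $y \notin T$.
If $y \notin T'$, let $z=y$.
If $y \in T'$, let $z$ be an edge of $T$ joining the two components of $T'-y$.
In both cases $z \notin T'+x$, and
$$T''=(T'+z)-y$$
is a spanning tree containing neither $x$ nor $y$.
Since $y \notin T$, we have $\lvert T \cap T'' \rvert \geq \lvert T \cap T' \rvert$.
Note also that both $T''$ and $\{x,y\}$ are contained in $T' \cup \{x,z\}$.

If $z$ is free in $(T',M')$, then no pair in $M'$ meets $T' \cup \{x,z\}$.
So $(T'',M'+\{x,y\})$ is a frame with more pairs than $(T',M')$, which is impossible.

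Hence $z$ belongs to a pair $p \in M'$.
No other pair in $M'$ meets $T' \cup \{x,z\}$, so with
$$M''=(M'-p)+\{x,y\},$$
we obtain a frame $(T'',M'')$.
It is optimal because $\lvert M'' \rvert=\lvert M' \rvert$.
The edge $e$ is still free in it, because $e$ lies neither in $T' \cup \{x,z\}$ nor in a pair of $M'$.

Finally, $z \in T$ or $z=y$, so the only pair in $M$ that can contain $z$ is $\{x,y\}$.
But $p \neq \{x,y\}$, since $x$ is free in $(T',M')$.
Thus $p \notin M$, and $\lvert M \cap M'' \rvert=\lvert M \cap M' \rvert+1$.
This contradicts the choice of $(T',M')$ and proves Theorem \ref{critical thm}.
\qed

\begin{thebibliography}{99}
\small

\bibitem{AB79} M. O. Albertson and D. M. Berman, A conjecture on planar graphs, in {\em Graph Theory and Related Topics}, Academic Press, 1979, 357.

\bibitem{B79} O. V. Borodin, On acyclic colorings of planar graphs, {\em Discrete Math.} 25 (1979), 211--236.

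\bibitem{CLW26} S. Chen, J. Li and Z. Wang, Frustration index of a signed planar graph and the feedback vertex set, arXiv:2607.17983, 2026.

\bibitem{DMP16} F. Dross, M. Montassier and A. Pinlou, A lower bound on the order of the largest induced forest in planar graphs with high girth, {\em Discrete Appl. Math.} 214 (2016), 99--107.

\bibitem{EJ73} J. Edmonds and E. L. Johnson, Matching, Euler tours and the Chinese postman, {\em Math. Programming} 5 (1973), 88--124.

\bibitem{F93} A. Frank, Conservative weightings and ear-decompositions of graphs, {\em Combinatorica} 13 (1993), 65--81.

\bibitem{G63} T. Gallai, Neuer Beweis eines Tutte'schen Satzes, {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.} 8 (1963), 135--139.

\bibitem{HL97} Y. Huang and Y. Liu, Maximum genus and maximum nonseparating independent set of a 3-regular graph, {\em Discrete Math.} 176 (1997), 149--158.

\bibitem{J26} H. Jung, A 15/31 counterexample family to the Albertson--Berman conjecture, arXiv:2608.17350, 2026.

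\bibitem{K72} R. M. Karp, Reducibility among combinatorial problems, in {\em Complexity of Computer Computations}, Plenum, 1972, 85--103.

\bibitem{KL17} T. Kelly and C.-H. Liu, Minimum size of feedback vertex sets of planar graphs of girth at least five, {\em European J. Combin.} 61 (2017), 138--150; arXiv:1603.04559.

\bibitem{KL18} T. Kelly and C.-H. Liu, Size of the largest induced forest in subcubic graphs of girth at least four and five, {\em J. Graph Theory} 89 (2018), 457--478; arXiv:1603.03855.

\bibitem{KOK73} N. P. Khomenko, N. A. Ostroverkhy and V. A. Kuzmenko, The maximum genus of a graph (in Ukrainian), in {\em $\varphi$-Transformations of Graphs}, Kiev, 1973, 180--210.

\bibitem{KLS10} \L. Kowalik, B. Lu\v{z}ar and R. \v{S}krekovski, An improved bound on the largest induced forests for triangle-free planar graphs, {\em Discrete Math. Theor. Comput. Sci.} 12 (2010), 87--100.

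\bibitem{L80} L. Lov\'asz, Matroid matching and some applications, {\em J. Combin. Theory Ser. B} 28 (1980), 208--236.

\bibitem{M26} M. Makarov, A counterexample to the Albertson--Berman conjecture about induced forests in planar graphs, arXiv:2608.13964, 2026.

\bibitem{N81} L. Nebesk\'y, A new characterization of the maximum genus of a graph, {\em Czechoslovak Math. J.} 31 (1981), 604--613.

\bibitem{NSS23} R. Nedela, M. Seifrtov\'a and M. \v{S}koviera, Decycling cubic graphs, arXiv:2309.11606, 2023.

\bibitem{S03} A. Schrijver, {\em Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.

\bibitem{S88} E. Speckenmeyer, On feedback vertex sets and nonseparating independent sets in cubic graphs, {\em J. Graph Theory} 12 (1988), 405--412.

\bibitem{X79} N. H. Xuong, How to determine the maximum genus of a graph, {\em J. Combin. Theory Ser. B} 26 (1979), 217--225.

\end{thebibliography}

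\end{document}
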